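\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the covariance formula for component counts]
{A short proof of the covariance formula for component counts of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliaev, McAuley and Muirhead expressed the covariance between the numbers of
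excursion or level set components of a smooth stationary Gaussian field in two
boxes as an integral over pairs of pivotal critical points. Their proof rests on
the covariance formula for topological events of Beliaev, Muirhead and Rivera. We
give a short direct proof, based on the Kac--Rice formula and on Gaussian
integration by parts in one variable. The same argument covers non-stationary
fields, distinct levels, and all topological functionals with bounded jumps.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a smooth centred Gaussian field on $\R^d$ with covariance
$K(x,y)=\E[f(x)f(y)]$, and let $\ell\in\R$. For a box $B=\prod_i[a_i,b_i]$, write
$N_\ES(B)$ and $N_\LS(B)$ for the number of connected components of
$\{f\ge\ell\}$ and of $\{f=\ell\}$ that lie in the interior of $B$. We take
$a_i<b_i$ throughout, since otherwise both counts vanish.

These component counts obey a law of large numbers \cite{ns16}, but their
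fluctuations are hard to study because they are not integrals of local
quantities. Beliaev, McAuley and Muirhead \cite{bmm} found an exact formula for
their covariance. From it they deduced the asymptotics of the variance when
correlations are integrable, and an upper bound in general.

In this paper we give a direct proof of that formula. The idea is to split off an
independent part $\eta$ of the field and to average over it. The mean count of
$m+\eta$ can be differentiated in the deterministic function $m$, and doing so
is only a first moment calculation. Indeed, along a curve $m_s$ the count jumps
at isolated points $(x,s)$ of space-time, and the Kac--Rice formula gives the
expected sum of the jumps. The covariance formula is then the classical Gaussian
interpolation formula for the averaged counts.

\subsection{The covariance formula}

The hypotheses of \cite{bmm} are as follows.

\begin{assumption}\label{a:stat}
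The field $f$ is almost surely $C^3$ and stationary, with $K(x,y)=\kappa(x-y)$
and $\kappa(x)=\int e^{\mathrm{i}u\cdot x}\mu(du)$. For $|\alpha|\le2$ we have
$\partial^\alpha\kappa(x)\to0$ as $|x|\to\infty$. The support of $\mu$ contains a
non-empty open set or a sphere $\rho\,\mathbb{S}^{d-1}$ with $\rho>0$.
\end{assumption}

The \emph{strata} of a box $B$ are its relatively open faces of dimensions
$0,\dots,d$. Let $F_x$ be the stratum containing $x\in B$. Let $dv$ be the sum of
the Lebesgue measures on the strata, with unit mass at each vertex. Put
\[
J_xg=\big(g(x),\nabla_{F_x}g(x)\big)\qquad\text{and}\qquad
H_x(g)=\big|\det\nabla^2_{F_x}g(x)\big|,
\]
where derivatives are taken along $F_x$. At a vertex, $J_xg=g(x)$ and $H_x(g)=1$.

Fix boxes $B_1,B_2$ and $\star,\diamond\in\{\ES,\LS\}$. Whenever both boxes are in
play, $x$ refers to $B_1$ and $y$ to $B_2$. Let $\tilde f$ be an independent copy
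of $f$ and set $f^t=tf+\sqrt{1-t^2}\,\tilde f$. For $t\in[0,1)$ the Gaussian
vector $(J_x(f-\ell),J_y(f^t-\ell))$ is non-degenerate. Let $\varphi_t(x,y)$ be
its density at zero, and let $\widetilde\E$ denote expectation given that it
vanishes. Under this conditioning, $x$ is \emph{positively} (resp.\
\emph{negatively}) \emph{pivotal} if $N_\star(B_1)$ increases (resp.\ decreases)
by one on passing from $f-\eps h$ to $f+\eps h$. Here $h$ is a bump function with
$h(x)>0$, and $\eps>0$ is small. The point $y$ is classified in the same way using
$f^t$ and $N_\diamond(B_2)$. For $i,j\in\{+,-\}$ the \emph{pivotal measures} are
\[
dp_t^{ij}(x,y)=\varphi_t(x,y)\,\widetilde\E\big[H_x(f)H_y(f^t)
\mathbf 1_{\{x,\,y\text{ are pivotal with signs }i,\,j\}}\big]\,dv(x)\,dv(y).
\]

\begin{theorem}[{Covariance formula, \cite[Theorem 1]{bmm}}]\label{t:main}
Under Assumption~\ref{a:stat} the component counts are square integrable, the
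measures $dp^{ij}_t\,dt$ are finite, and
\[
\Cov[N_\star(B_1),N_\diamond(B_2)]=\int_0^1\!\int_{B_1\times B_2}\!\kappa(x-y)
\big(dp_t^{++}+dp_t^{--}-dp_t^{+-}-dp_t^{-+}\big)(x,y)\,dt .
\]
\end{theorem}

\begin{remark}\label{r:d1}
If $d=1$, an interior critical point changes the number of level set components
by two rather than one. In this case such a point must be counted as pivotal with
multiplicity two. No multiplicities occur in any other case; see
Lemma~\ref{l:one}.
\end{remark}

\subsection{A more general statement}

Assumption~\ref{a:stat} enters the proof only through the following consequence,
which we verify in the appendix.

\begin{assumption}\label{a:gen}
The field $f$ is almost surely $C^3$. For all $x\ne y$ in $\R^d$ and
$e\in\mathbb S^{d-1}$, the Gaussian vectors
\[
\big(f(x),\nabla f(x),f(y),\nabla f(y)\big)\qquad\text{and}\qquad
\big(f(x),\nabla f(x),\partial_e\nabla f(x)\big)
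\]
are non-degenerate.
\end{assumption}

We also need very little about the count. Write $C^k=C^k(D)$, where $D$ is a
closed cube containing $B_1\cup B_2$ in its interior. Let $B$ be one of the two
boxes and let $g\in C^2$. A \emph{critical zero} of $g$ is a point $x\in B$ with
$J_xg=0$. We call $g$
\begin{itemize}
\item \emph{regular} if it has no critical zero;
\item \emph{simple at $x$} if $x$ is its only critical zero, $H_x(g)\neq0$, and
$\partial_ig(x)\ne0$ for each coordinate direction $i$ normal to $F_x$.
\end{itemize}
A \emph{topological functional} on $B$ is a locally constant real function $\Phi$
on the set of regular $g\in C^2$, extended by zero elsewhere. If $g$ is simple at
$x$, the \emph{jump} of $\Phi$ is
\begin{equation}\label{e:jump}
\Delta_x\Phi(g)=\Phi(g+\eps h)-\Phi(g-\eps h),
\end{equation}
where $h\in C^2$, $h(x)>0$ and $\eps>0$ is small. By Lemma~\ref{l:jump} below this
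depends on neither $h$ nor $\eps$. If $g$ is not simple at $x$ we set
$\Delta_x\Phi(g)=0$.

Given topological functionals $\Phi_1,\Phi_2$ on $B_1,B_2$ and levels
$\ell_1,\ell_2$, define
\begin{equation}\label{e:Pi}
\Pi_t(x,y)=\varphi_t(x,y)\,\widetilde\E\big[H_x(f)H_y(f^t)\,
\Delta_x\Phi_1(f-\ell_1)\,\Delta_y\Phi_2(f^t-\ell_2)\big],
\end{equation}
where $\varphi_t$ and $\widetilde\E$ now refer to the vector
$(J_x(f-\ell_1),J_y(f^t-\ell_2))$.

\begin{theorem}\label{t:gen}
Suppose that Assumption~\ref{a:gen} holds and that $\Phi_1,\Phi_2$ have bounded
jumps. Then $\Phi_1(f-\ell_1)$ and $\Phi_2(f-\ell_2)$ are square integrable, and
\begin{equation}\label{e:gen}
\Cov[\Phi_1(f-\ell_1),\Phi_2(f-\ell_2)]
=\int_0^1\!\int_{B_1\times B_2}K(x,y)\,\Pi_t(x,y)\,dv(x)\,dv(y)\,dt ,
\end{equation}
where the integral converges absolutely.
\end{theorem}

In particular the formula extends to non-stationary fields and to distinct
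levels, as conjectured in \cite[Section 1.1]{bmm}.

\subsection{Known proofs and related work}

The proof in \cite{bmm} applies the covariance formula for topological events
\cite{bmr20} to the events $\{N_\star\ge k\}$ and sums over $k$. That formula,
which builds on \cite{pit96,rv19}, is the main result of a long paper. It is
proved by describing the boundary of a topological event inside a
finite-dimensional space of functions, and then approximating the field.
McAuley's recent extension to a class of topological functionals \cite{mca26}
also starts from \cite{bmr20}.

We use no result from these papers. Their finite-dimensional geometry and
approximation are replaced by one application of the Kac--Rice formula
(Proposition~\ref{p:russo}). The auxiliary steps are also shorter. We keep the
exponential factor in the Gaussian density, which removes the need for the
third-order expansions used in \cite{bmm} to bound conditional Hessians. An
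explicit flow replaces Thom's isotopy lemma. Square integrability of the count
comes out of the proof, so no second moment bound for critical points is needed.
We do not recover all of \cite{bmr20}, which treats $C^2$ fields on stratified
subsets of manifolds.

Several ingredients are borrowed. The interpolation formula for smooth
functionals is classical \cite{bgh01,cha14,pit96}. We derive it with the rotation
of Maurey and Pisier \cite{pis86}, and our averaging is the usual
Ornstein--Uhlenbeck smoothing. Proposition~\ref{p:russo} is an analogue of Russo's
formula \cite{rus81}. For changes of level of a stationary planar field, related
formulae appear in \cite{bmm20,bmm20a}. The truncation at the end of the proof of
Theorem~\ref{t:gen}, the determinant estimate in Section~\ref{s:int}, and the
topological facts that we reprove in Section~\ref{s:top} all have counterparts
in~\cite{bmm}.

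\subsection{Outline of the paper}

Section~\ref{s:proof} derives both theorems from an integrability estimate and
three deterministic lemmas. These are proved in Sections~\ref{s:int}
and~\ref{s:top} respectively. The appendix shows that Assumption~\ref{a:stat}
implies Assumption~\ref{a:gen}. Until then Assumption~\ref{a:gen} is in force, and
$c>0$ denotes a constant that may change from line to line.

\section{Derivation of the covariance formula}\label{s:proof}

\subsection{Stability of topological functionals}

For regular $g$, let $N_\ES(g)$ and $N_\LS(g)$ be the component counts of $g$ in
$B$ at level zero.

\begin{lemma}[Regular functions]\label{l:stab}
The regular functions form an open subset of $C^2$, on which $N_\ES$ and $N_\LS$
are finite and locally constant.
\end{lemma}

\begin{lemma}[Simple functions]\label{l:jump}
Let $\Phi$ be a topological functional and let $g$ be simple at $x$. There are
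numbers $\Phi_\pm$, a neighbourhood $\mathcal U$ of $g$ in $C^2$, and a function
$\lambda:\mathcal U\to\R$ with $\lambda(g+h)=h(x)+O(\|h\|_{C^2}^2)$, such that for
all $g'\in\mathcal U$:
\begin{enumerate}
\item if $\pm\lambda(g')>0$, then $g'$ is regular and $\Phi(g')=\Phi_\pm$;
\item if $\lambda(g')=0$, then $g'$ is simple at some point, with jump
$\Phi_+-\Phi_-$.
\end{enumerate}
\end{lemma}

Thus, for $x$ in a given stratum, the pairs $(x,g)$ with $g$ simple at $x$ form a
relatively open subset of $\{J_xg=0\}$, on which the jump is locally constant. In
particular $(x,g)\mapsto\Delta_x\Phi(g)$ is Borel.

\begin{lemma}[Size of the jumps]\label{l:one}
We have $|\Delta_xN_\star(g)|\le1$, except that $|\Delta_xN_\LS(g)|=2$ if $d=1$
and $g$ is simple at an interior point $x$.
\end{lemma}

\subsection{Gaussian conditioning}

Let $G$ be a Gaussian element of $C^3$ or $C^3\times C^3$. Let $Z$ be a
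non-degenerate Gaussian vector with density $\varphi$, jointly Gaussian with $G$.
By regression there is a deterministic linear map $L$ such that $G-LZ$ is
independent of $Z$. As usual, the law of $G$ given $Z=z$ means the law of
$G-LZ+Lz$. We abbreviate
\[
\E[\psi(G)\,\delta_z(Z)]:=\varphi(z)\,\E[\psi(G)\mid Z=z],\qquad
\delta:=\delta_0,\qquad \DC(Z):=\det\Cov[Z].
\]

\begin{lemma}\label{l:cond}$\,$
\begin{enumerate}
\item Let $G=M+\eta$ with $M,\eta$ independent and Gaussian. Let $J$ be a
continuous linear map to $\R^n$ such that $J\eta$ is non-degenerate. Then for
Borel $\psi\ge0$,
\[
\E[\psi(G)\,\delta(JG)]
=\E\Big[\,\E\big[\psi(m+\eta)\,\delta(J(m+\eta))\big]\big|_{m=M}\Big].
\]
\item Let $(Y,Z)$ be centred Gaussian, with $Y$ scalar and $Z$ non-degenerate.
For every $p\ge0$ and every $z$,
\[
\E[|Y|^p\,\delta_z(Z)]\le c_p\Var[Y]^{p/2}\,\DC(Z)^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
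(1) Both sides are finite measures evaluated at $\psi$, so we may take $\psi$
bounded and continuous. Replace $\delta$ by $\delta_z$. Then both sides are
continuous in $z$ by bounded convergence, and both are densities of the measure
$A\mapsto\E[\psi(G)\mathbf 1_{JG\in A}]$. Hence they agree for every $z$.

(2) Let $\rho=|\Cov[Z]^{-1/2}z|$. Given $Z=z$, the variable $Y$ has variance at
most $\Var[Y]$ and, by Cauchy--Schwarz, mean at most $\rho\Var[Y]^{1/2}$ in
absolute value. Moreover $\varphi(z)\le\DC(Z)^{-1/2}e^{-\rho^2/2}$, and
$(1+\rho)^pe^{-\rho^2/2}$ is bounded.
\end{proof}

We use the following textbook result; see
\cite[Theorems 6.2 and 6.4, Propositions 6.5 and 6.11]{aw09}.

\begin{proposition}[Bulinskaya's lemma and the Kac--Rice formula]\label{p:kr}
Let $T\subset\R^n$ be open. Let $Z:T\to\R^{n'}$ be a Gaussian field with $C^2$
paths, not necessarily centred, such that each $Z(u)$ is non-degenerate.
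\begin{enumerate}
\item If $n'>n$, then almost surely $Z$ has no zero.
\item If $n'=n$, $G$ is jointly Gaussian with $Z$, and $\psi\ge0$ is Borel, then
\[
\E\sum_{u:\,Z(u)=0}\psi(u,G)
=\int_T\E\big[\psi(u,G)\,|\det Z'(u)|\,\delta(Z(u))\big]\,du .
\]
\end{enumerate}
\end{proposition}

In \cite{aw09} the identity is stated over compact subsets of $T$ for bounded
continuous weights. It then says that two finite measures in $(u,G)$ coincide,
which gives the form above.

Finally, define the \emph{critical point intensity}
$I_t(x,y)=\varphi_t(x,y)\widetilde\E[H_x(f)H_y(f^t)]$. If the jumps are bounded
then $|\Pi_t|\le cI_t$.

\begin{proposition}[Integrability]\label{p:int}
We have $\int_0^1\int_{B_1\times B_2}I_t(x,y)\,dv(x)\,dv(y)\,dt<\infty$.
\end{proposition}

\subsection{A Russo-type formula}\label{ss:russo}

Fix a bounded topological functional $\Phi$ on $B$. Let $\eta$ have the law of
$\sigma f-\ell$, where $\sigma>0$ and $\ell\in\R$. For $m\in C^3$ and $x\in B$ set
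\[
U(m)=\E[\Phi(m+\eta)],\qquad
\pi(m,x)=\E\big[\Delta_x\Phi(m+\eta)\,H_x(m+\eta)\,\delta(J_x(m+\eta))\big].
\]
Note that $H_x(m+\eta)\le c(1+\|m\|_{C^2})^d(1+\sum_{i,j}|\partial_{ij}\eta(x)|^d)$,
and that $\DC(J_x\eta)$ is bounded below on $B$. So Lemma~\ref{l:cond}(2) gives
\begin{equation}\label{e:growth}
|\pi(m,x)|\le c\,\E\big[H_x(m+\eta)\,\delta(J_x(m+\eta))\big]
\le c\,(1+\|m\|_{C^2})^d .
\end{equation}

\begin{lemma}\label{l:generic}
Let $m\in C^3$ and $G=m+\eta$. Then $G$ is almost surely regular. For each
$x\in B$, given $J_xG=0$, almost surely either $H_x(G)=0$ or $G$ is simple at $x$.
\end{lemma}

\begin{proof}
On a stratum $F$ of dimension $k$, the field $z\mapsto J_zG$ takes values in
$\R^{k+1}$ and is non-degenerate at each point. By Proposition~\ref{p:kr}(1) it
has no zero. Given $J_xG=0$, Assumption~\ref{a:gen} shows that the same argument
applies on $F\setminus\{x\}$, and that the derivatives of $G$ at $x$ normal to
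$F_x$ have positive variance.
\end{proof}

\begin{proposition}\label{p:russo}
For every smooth curve $s\mapsto m_s$ in $C^3$ and all $a<b$,
\[
U(m_b)-U(m_a)=\int_a^b\!\int_B\dot m_s(x)\,\pi(m_s,x)\,dv(x)\,ds .
\]
\end{proposition}

\begin{proof}
Put $G_s=m_s+\eta$, and call $(x,s)\in B\times(a,b)$ a \emph{crossing} if
$J_xG_s=0$. On a stratum $F$ of dimension $k$, the crossings are the zeros of the
$C^2$ Gaussian field $Z(x,s)=J_xG_s$, which maps $F\times(a,b)$ to $\R^{k+1}$. At a
zero,
\[
Z'(x,s)=\begin{pmatrix}0&\dot m_s(x)\\ \nabla_F^2G_s(x)&\nabla_F\dot m_s(x)
\end{pmatrix},\qquad\text{so}\qquad|\det Z'(x,s)|=|\dot m_s(x)|\,H_x(G_s).
\]
Applying Proposition~\ref{p:kr}(2) on each stratum, we get for Borel $\psi\ge0$
\begin{equation}\label{e:cross}
\E\sum_{\text{crossings}}\psi(x,s,G_s)=\int_a^b\!\int_B|\dot m_s(x)|\,
\E\big[\psi(x,s,G_s)H_x(G_s)\,\delta(J_xG_s)\big]\,dv(x)\,ds .
\end{equation}
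With $\psi=1$, \eqref{e:growth} shows that the number of crossings has finite
mean. Hence \eqref{e:cross} also holds for bounded $\psi$ of either sign. Next let
$\psi$ be the indicator that $\dot m_s(x)=0$ or that $G_s$ is not simple at $x$.
Then the right-hand side vanishes by Lemma~\ref{l:generic}.

Almost surely, therefore, $G_a$ and $G_b$ are regular, there are finitely many
crossings, and at each of them $G_s$ is simple at $x$ and $\dot m_s(x)\ne0$.
Between crossing times $\Phi(G_s)$ is constant. At a crossing $(x,s)$,
Lemma~\ref{l:jump} applies with $\lambda(G_{s'})=(s'-s)\dot m_s(x)+o(|s'-s|)$. It
follows that
\[
\Phi(G_b)-\Phi(G_a)=\sum_{\text{crossings}}\sgn(\dot m_s(x))\,\Delta_x\Phi(G_s).
\]
Take expectations using \eqref{e:cross}.
\end{proof}

\subsection{Proof of the covariance formula}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Absolute convergence follows from Proposition~\ref{p:int}. We assume until the
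last paragraph that $\Phi_1$ and $\Phi_2$ are bounded.

\smallskip\noindent\emph{Step 1: Averaging.}
Fix $r\in(0,1)$. Take independent fields $w,\tilde w,\eta_1,\eta_2$, where $w$ and
$\tilde w$ have the law of $\sqrt r\,f$, and $\eta_i$ has the law of
$\sqrt{1-r}\,f-\ell_i$. Define $U_i$ and $\pi_i$ from $\Phi_i$ and $\eta_i$ as in
Section~\ref{ss:russo}. For $\theta\in[0,\pi/2]$ let
$w_\theta=w\cos\theta+\tilde w\sin\theta$. Comparing means and covariances,
\begin{equation}\label{e:law}
(w+\eta_1,\,w_\theta+\eta_2)\overset{d}{=}(f-\ell_1,\,f^t-\ell_2),
\qquad t=r\cos\theta .
\end{equation}
Given $(w,w_\theta)$, the two fields on the left are independent. This fact at
$\theta=0$, and Lemma~\ref{l:cond}(1) with $M=(w,w_\theta)$, give respectively
\begin{align}
\Cov[\Phi_1(f-\ell_1),\Phi_2(f^r-\ell_2)]&=\Cov[U_1(w),U_2(w)],\label{e:avg1}\\
\Pi_{r\cos\theta}(x,y)&=\E[\pi_1(w,x)\,\pi_2(w_\theta,y)].\label{e:avg2}
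\end{align}

\smallskip\noindent\emph{Step 2: Interpolation.}
The norm $\|w\|_{C^2}$ has moments of all orders by Fernique's theorem, so
\eqref{e:growth} justifies each use of Fubini's theorem below.
Proposition~\ref{p:russo} along the curve $\theta\mapsto w_\theta$ gives
\begin{equation}\label{e:rot}
\begin{aligned}
\Cov[U_1(w),U_2(w)]&=\E\big[U_1(w)\big(U_2(w_0)-U_2(w_{\pi/2})\big)\big]\\
&=-\int_0^{\pi/2}\!\int_{B_2}
\E\big[U_1(w)\,\dot w_\theta(y)\,\pi_2(w_\theta,y)\big]\,dv(y)\,d\theta .
\end{aligned}
\end{equation}
Fix $\theta$ and $y$, and let $\xi=\dot w_\theta(y)$. This centred Gaussian
variable is uncorrelated with $w_\theta$, and
$\Cov[w(x),\xi]=-r\sin\theta\,K(x,y)$. We may therefore write $w=w'+\xi h$, where
\[
h=-r\sin\theta\,K(\cdot,y)/\Var[\xi]\in C^3
\]
and $\xi$ is independent of $(w',w_\theta)$. By Proposition~\ref{p:russo}, the
bounded function $u(s)=U_1(w'+sh)$ is locally absolutely continuous, with
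derivative $\int_{B_1}h(x)\pi_1(w'+sh,x)\,dv(x)$ almost everywhere. Condition on
$(w',w_\theta)$ and use the integration by parts formula
$\E[\xi u(\xi)]=\Var[\xi]\,\E[u'(\xi)]$. We obtain
\[
\E\big[U_1(w)\,\xi\,\pi_2(w_\theta,y)\big]
=-r\sin\theta\int_{B_1}K(x,y)\,\E[\pi_1(w,x)\,\pi_2(w_\theta,y)]\,dv(x).
\]
Insert this in \eqref{e:rot}, use \eqref{e:avg1} and \eqref{e:avg2}, and
substitute $t=r\cos\theta$. The result is
\begin{equation}\label{e:r}
\Cov[\Phi_1(f-\ell_1),\Phi_2(f^r-\ell_2)]
=\int_0^r\!\int_{B_1\times B_2}K(x,y)\,\Pi_t(x,y)\,dv(x)\,dv(y)\,dt .
\end{equation}

\smallskip\noindent\emph{Step 3: Limits.}
As $r\to1$ we have $f^r\to f$ in $C^2$, and $f-\ell_2$ is almost surely regular.
So the left-hand side of \eqref{e:r} tends to that of \eqref{e:gen} by bounded
convergence. The right-hand sides converge by Proposition~\ref{p:int}. This proves
the theorem for bounded functionals.

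In general let $\Phi_i^\tau=\max\{-\tau,\min\{\Phi_i,\tau\}\}$. Its jumps are
dominated by those of $\Phi_i$, and converge to them as $\tau\to\infty$. Formula
\eqref{e:gen} for the pair $(\Phi_i^\tau,\Phi_i^\tau)$ and
Proposition~\ref{p:int} give $\sup_\tau\Var[\Phi_i^\tau(f-\ell_i)]<\infty$. By
Fatou's lemma, $\Phi_i(f-\ell_i)-\Phi_i(\tilde f-\ell_i)\in L^2$. The two terms are
independent, so each lies in $L^2$. Now let $\tau\to\infty$ in \eqref{e:gen} for
$(\Phi_1^\tau,\Phi_2^\tau)$, using dominated convergence on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas~\ref{l:stab}, \ref{l:one} and~\ref{l:nondeg}, Theorem~\ref{t:gen}
applies with $\Phi_1=N_\star$, $\Phi_2=N_\diamond$ and $\ell_1=\ell_2=\ell$. Fix
$t<1$, $x$ and $y$, and use \eqref{e:law} with some $r\in(t,1)$.
Lemmas~\ref{l:cond}(1) and~\ref{l:generic} show that under $\widetilde\E$, almost
surely on $\{H_x(f)H_y(f^t)\neq0\}$, the functions $f-\ell$ and $f^t-\ell$ are
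simple at $x$ and $y$ respectively. By \eqref{e:jump} and Lemma~\ref{l:one}, each
jump in \eqref{e:Pi} then equals $1$, $-1$ or $0$ according as the point is
positively pivotal, negatively pivotal or neither (with the multiplicity of
Remark~\ref{r:d1} if $d=1$). Hence
\[
\Pi_t(x,y)\,dv(x)\,dv(y)=\big(dp_t^{++}+dp_t^{--}-dp_t^{+-}-dp_t^{-+}\big)(x,y).
\]
Each of the measures $dp_t^{ij}\,dt$ is finite by Proposition~\ref{p:int}.
\end{proof}

\section{Integrability of the critical point intensity}\label{s:int}

\begin{proof}[Proof of Proposition~\ref{p:int}]
The product $H_x(f)H_y(f^t)$ is at most $c(1+\sum_Y|Y|^{2d})$, where $Y$ runs over
the entries of the two Hessians. These have bounded variance, so
Lemma~\ref{l:cond}(2) gives $I_t(x,y)\le c\,\DC(J_xf,J_yf^t)^{-1/2}$. By
successive conditioning,
\begin{equation}\label{e:dc}
\DC(J_xf,J_yf^t)=\DC(J_xf)\cdot\det\Cov\big[\nabla_{F_y}f^t(y)\,\big|\,J_xf\big]
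\cdot\Var\big[f^t(y)\,\big|\,J_xf,\nabla_{F_y}f^t(y)\big].
\end{equation}
The first factor is at least $c$. Further conditioning can only decrease a
Gaussian covariance matrix. Conditioning on $f$ and $\nabla\tilde f(y)$ thus shows
that the third factor is at least $(1-t^2)\Var[f(y)\mid\nabla f(y)]\ge c(1-t)$.

For the second factor, write $y=x+\rho e$ with $e\in\mathbb S^{d-1}$ and
$0\le\rho\le R:=\operatorname{diam}D$. Consider the vector
\[
\Big(f(x),\ \nabla f(x),\ \int_0^1\partial_e\nabla f(x+s\rho e)\,ds\Big).
\]
Its last entry is $(\nabla f(y)-\nabla f(x))/\rho$ if $\rho>0$, and
$\partial_e\nabla f(x)$ if $\rho=0$. By Assumption~\ref{a:gen} its covariance
matrix is positive definite. This matrix is continuous in
$(x,e,\rho)\in B_1\times\mathbb S^{d-1}\times[0,R]$, so by compactness it is at
least $c\,\Id$. Hence $\Cov[\nabla f(y)\mid J_xf]\ge c|x-y|^2\Id$, and
\begin{align*}
\Cov[\nabla f^t(y)\mid J_xf]
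&=t^2\Cov[\nabla f(y)\mid J_xf]+(1-t^2)\Cov[\nabla f(y)]\\
&\ge c\max\{|x-y|^2,1-t\}\,\Id .
\end{align*}
With $k=\dim F_y$, the second factor in \eqref{e:dc} is therefore at least
$c\max\{|x-y|^2,1-t\}^k$. Altogether,
\[
I_t(x,y)\le c\,(1-t)^{-1/2}\max\big\{|x-y|,\sqrt{1-t}\big\}^{-k}.
\]
For $k=0$ this is integrable. For $k\ge1$ it is at most
$c(1-t)^{-3/4}|x-y|^{1/2-k}$, and the integral of $|x-y|^{1/2-k}$ over a
$k$-dimensional face is bounded uniformly in $x$.
\end{proof}

\section{Topological arguments}\label{s:top}

Let $A(g)$ denote $\{g\ge0\}$ if $\star=\ES$ and $\{g=0\}$ if $\star=\LS$. Call a
component of $A(g)$ \emph{counted} if it lies in the interior of $B$. If $g$ is
regular then $\nabla g\ne0$ at its zeros in $B$, so $A(g)$ is locally connected at
each of its points in $B$. The counted components are then finite in number,
compact, and relatively open in $A(g)$. They are exactly the components of
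$A(g)\cap B$ that avoid $\partial B$.

The first proof is the usual flow argument of Morse theory, with a vector field
adapted to the box.

\begin{proof}[Proof of Lemma~\ref{l:stab}]
Define
\[
V_g(x)=\big((x_i-a_i)(b_i-x_i)\,\partial_ig(x)\big)_{1\le i\le d}
\qquad\text{and}\qquad Q_g=g^2+V_g\cdot\nabla g .
\]
On $B$ the function $Q_g$ is non-negative, and it vanishes exactly at the critical
zeros. So $g$ is regular if and only if $\min_BQ_g>0$, which is an open condition.

Suppose that $g_s=g+sh$ is regular for all $s\in[0,1]$, and consider the equation
\[
\dot x=-h(x)V_{g_s}(x)/Q_{g_s}(x).
\]
Its right-hand side is $C^1$ near $B\times[0,1]$, and the $i$th coordinate
vanishes when $x_i\in\{a_i,b_i\}$. Its flow therefore consists of homeomorphisms
of $B$ that preserve $\partial B$. Along a trajectory, $u(s)=g_s(x(s))$ satisfies
$\dot u=(hu/Q_{g_s})\,u$. Hence $u$ either vanishes identically or keeps a strict
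sign. The time-one map thus carries $A(g_0)\cap B$ onto $A(g_1)\cap B$, and
$N_\star(g_0)=N_\star(g_1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:jump}]
Let $F=F_x$. Apply the implicit function theorem to the $C^1$ map
$(z,g')\mapsto\nabla_Fg'(z)$ on $F\times C^2$. For $g'$ near $g$, it gives a
unique zero $z(g')$ of $\nabla_Fg'$ in a small neighbourhood of $x$ in $F$, and
$|z(g')-x|=O(\|g'-g\|_{C^2})$. (At a vertex, $z(g')=x$.) Put
$\lambda(g')=g'(z(g'))$. The expansion of $\lambda$ follows from $J_xg=0$.
Moreover $\lambda(g'+s)=\lambda(g')+s$ for small constants $s$.

For $g'$ near $g$, the point $z(g')$ is the only possible critical zero. Indeed,
away from $x$ we have $Q_{g'}>0$. Near $x$, each stratum other than $F$ is tangent
to some coordinate direction $i$ normal to $F$, and $\partial_ig'\ne0$ there. So
there is $\eps>0$ such that every $g'$ within distance $2\eps$ of $g$ is regular
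if $\lambda(g')\ne0$, and simple at $z(g')$ if $\lambda(g')=0$.

Set $\Phi_\pm=\Phi(g\pm\eps)$. Let $\mathcal U$ be an open ball about $g$, of
radius less than $\eps$, on which $\Phi(g'\pm\eps)=\Phi_\pm$. If
$g'\in\mathcal U$ and $\pm\lambda(g')>0$, the segment from $g'$ to $g'\pm\eps$
consists of regular functions, so $\Phi(g')=\Phi_\pm$. This proves (1), and shows
that \eqref{e:jump} is well defined. For (2), apply (1) to $g'\pm s$ with $s>0$
small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:one}]
Let $g$ be simple at $x$, and translate so that $x=0$. We use \eqref{e:jump} with
$h$ supported in a closed neighbourhood $W$ of $0$, to be chosen. Put
$A_\pm=A(g\pm\eps h)$. These sets agree outside $W$, so they have the same counted
components disjoint from $W$. Hence $\Delta_xN_\star(g)=n_+-n_-$, where $n_\pm$ is
the number of counted components of $A_\pm$ that meet $W$.

\smallskip\noindent\emph{Boundary points.}
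Here $\partial_ig(0)\ne0$ for some $i$. Let $W$ be a thin cylinder about the $i$th
axis, such that $\partial_ig\neq0$ on $W$ and $g$ has strictly opposite signs on
its two ends. For small $\eps$ the same holds for $g\pm\eps h$. So $A_\pm\cap W$
is a graph, or the region on one side of a graph. It is connected, and
$n_\pm\in\{0,1\}$.

\smallskip\noindent\emph{Interior points.}
We may assume that near $0$ the function $g$ equals the non-degenerate quadratic
form $q(z)=\frac12z\cdot\nabla^2g(0)z$. Indeed, let $\chi$ be a smooth cut-off
equal to $1$ near $0$. Then $g+\chi(\cdot/\rho)(q-g)$ has a critical zero at $0$
and tends to $g$ in $C^2$ as $\rho\to0$. By Lemma~\ref{l:jump} it is eventually
simple at $0$, with the same jump.

Let $W$ be a ball about $0$, in the interior of $B$, on which $g=q$. Let $h$ be
smooth, radial, non-increasing in $|z|$, and positive exactly on the interior
$W^\circ$. The map $z\mapsto z/\sqrt{h(z)}$ is a homeomorphism from $W^\circ$ onto
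$\R^d$, and on $W^\circ$
\[
(g\pm\eps h)(z)=h(z)\Big(q\big(z/\sqrt{h(z)}\big)\pm\eps\Big).
\]
So $A_\pm\cap W^\circ$ is homeomorphic to $\{q\pm\eps\ge0\}$ or to
$\{q\pm\eps=0\}$. Diagonalising $q$ shows that these sets have at most two
components. Moreover $A_\pm\cap W$ is the closure of $A_\pm\cap W^\circ$. This is
because at a zero $z\in\partial W$ of $g\pm\eps h$ the gradient is $\nabla q(z)$,
which is non-zero and orthogonal to $z$, so the zero set crosses $\partial W$
transversally. Thus at most two components of $A_\pm$ meet $W$.

If one of the sets $A_\pm\cap W$ is empty, then $q$ is definite and the other set
is homeomorphic to a solid ellipsoid (for $\ES$) or to its boundary (for $\LS$).
It is connected, so the jump is at most one in absolute value. The exception is
$d=1$ and $\star=\LS$, where it consists of two counted points.

If both sets are non-empty, we must exclude $\{n_+,n_-\}=\{0,2\}$. Suppose that
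$n_+=2$, the other case being symmetric. Then every component of $A_+$ meeting $W$
is counted. The union $S$ of these components with $W$ lies in the interior of
$B$, and it is open and closed in $A_+\cup W=A_-\cup W$. Any component of $A_-$
that meets $W$ therefore lies in $S$ and is counted. So $n_-\ge1$.
\end{proof}

\appendix
\section{Non-degeneracy of stationary fields}

\begin{lemma}\label{l:nondeg}
Assumption~\ref{a:stat} implies Assumption~\ref{a:gen}.
\end{lemma}

\begin{proof}
By stationarity take $x=0$. Suppose that a linear combination of the entries of
one of the two vectors has variance zero. Writing this variance as an integral
against $\mu$, we find that, respectively,
\begin{equation}\label{e:spec}
P_1(u)+e^{\mathrm iu\cdot y}P_2(u)=0\qquad\text{or}\qquad
P_1(u)-(e\cdot u)(\gamma\cdot u)=0
\end{equation}
on the support of $\mu$. Here $P_j(u)=\alpha_j+\mathrm i\beta_j\cdot u$, and
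$\alpha_j\in\R$ and $\beta_j,\gamma\in\R^d$ are the coefficients of the
combination. We show that they vanish.

Let $d=1$. Since $\kappa$ tends to zero at infinity, $\mu$ has no atoms, and so
its support has an accumulation point. Then \eqref{e:spec} holds for all
$u\in\mathbb C$. The claim follows, since $e^{\mathrm iuy}$ is not a rational
function.

Let $d\ge2$. Then \eqref{e:spec} holds on a sphere $\rho\,\mathbb S^{d-1}$, because
an analytic function that vanishes on an open set vanishes everywhere. In the
second identity, the imaginary part gives $\beta_1=0$. Taking $u\perp e$ gives
$\alpha_1=0$, and then $\gamma=0$.

Restrict the first identity to a great circle
$u=\rho(\cos\theta\,y/|y|+\sin\theta\,e')$, where $e'\perp y$ is a unit vector. In
the variable $\zeta=e^{\mathrm i\theta}$ the $P_j$ are Laurent polynomials, and
\[
P_1+\exp\big(\mathrm i\rho|y|(\zeta+\zeta^{-1})/2\big)P_2=0
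\]
for $|\zeta|=1$, hence for all $\zeta\ne0$. The exponential has an essential
singularity at $0$, so $P_1=P_2=0$ on the circle. These circles cover the sphere,
and an affine function that vanishes on a sphere is zero.
\end{proof}

\end{document}
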